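\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb{N}}
\def\bC{\mathbb{C}}
\def\U{\mathrm{U}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\orb{\mathrm{orb}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bv{\mathbf{v}}
\def\fh{\mathfrak{h}}
\DeclareMathOperator{\rate}{rate}

\begin{document}

\title[Short proofs of the orbital formulas]
{Short proofs of the orbital formulas for free entropy and free entropy dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two formulas of Hiai, Miyamoto and Ueda which split the
free entropy $\chi$ and the free entropy dimension $\delta_0$ into an orbital term and
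a sum of marginal terms. The formula for $\delta_0$ is obtained, for arbitrary
hyperfinite random multi-variables, by an orbit--stabilizer count. The volume of an
approximate stabilizer is read off from the spectrum of one linear operator, and the
liberation process is handled by a Harnack inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Hiai, Miyamoto and Ueda \cite{HMU} defined orbital versions $\chi_\orb$ and
$\delta_{0,\orb}$ of Voiculescu's free entropy $\chi$ and free entropy dimension
$\delta_0$ \cite{V2,V3}. Their main results are the identity
\begin{equation}\label{F-0.1}
\chi(X_1,\dots,X_n)=\chi_\orb(X_1,\dots,X_n)+\sum_{i=1}^n\chi(X_i)
\end{equation}
for self-adjoint random variables \cite[Theorem 2.6]{HMU}, and the considerably harder
identity
\begin{equation}\label{F-0.2}
\delta_0(\bX_1\sqcup\cdots\sqcup\bX_n)
=\delta_{0,\orb}(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\delta_0(\bX_i)
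\end{equation}
for self-adjoint tuples $\bX_i$ with $W^*(\bX_i)$ hyperfinite
\cite[Theorem 5.8]{HMU}. We reprove both at full strength (Theorems \ref{T-2.1} and
\ref{T-4.3}), our chief aim being \eqref{F-0.2}. The orbital theory was later extended
beyond the hyperfinite case \cite{BD,U1}, where \eqref{F-0.1} can fail \cite{U2}, but
the only proof of \eqref{F-0.2} known to us is the original one.

That proof splits each $W^*(\bX_i)$ into its diffuse and atomic parts and constructs
special microstates, one family for each of the two inequalities. It relies on Jung's
computation of $\delta_0$ for hyperfinite algebras \cite{Ju1}, his hyperfinite
inequality \cite{Ju3}, Szarek's entropy estimates for homogeneous spaces \cite{Sz},
the invariance of $\delta_{0,\orb}$ under change of generators, and the small time
asymptotics of the free entropy of free unitary Brownian motion. None of these is used
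here.

We work instead with one arbitrary sequence of matrix models $\Xi$ for the $\bX_i$.
A Harnack inequality shows that running the liberation process \cite{V6} for time
$\eps^2$ has the same effect on volume as thickening the set of orbital microstates by
about $\eps$. The volume of the thickened set is, roughly, the $\eps$-packing number
of the ordinary microstates times the volume of the set of unitaries moving $\Xi$ by
at most $\eps$. In exponential coordinates this last condition is comparable to a
quadratic inequality. Counting eigenvalues therefore gives the volume
$\eps^{\alpha N^2}$, approximately, with an exponent
$\alpha=\alpha_1+\dots+\alpha_n$. Thus $\delta_0=\delta_{0,\orb}+\alpha$, and the case
$n=1$ of this equality says that $\alpha_i=\delta_0(\bX_i)$. There is no need to
evaluate $\alpha_i$. Apart from textbook facts, the argument quotes only the packing
description of $\delta_0$ \cite{Ju2}, the large $N$ limit of unitary Brownian motion
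\cite{Bi}, and asymptotic freeness \cite{V-IMRN}.

Several ideas come from earlier work. Jung \cite{Ju1} viewed $\delta_0$ of a
hyperfinite tuple as the metric entropy of one unitary orbit, and the comparison of
packings in an orbit and in the group underlies \cite[\S5]{HMU}. Bounding $\delta_0$
through the small singular values of a linearized relation is the method of
\cite{Ju5}. The Harnack inequality and its interpolation proof are due to Wang
\cite{W}; Ueda \cite{U3} used a different Harnack inequality on $\U(N)$ to study
liberation at large times. As for \eqref{F-0.1}, its original proof is already short
and our saving is modest. The change of variables to eigenvalues and eigenvectors is
replaced by an average over unitary orbits, a device found in \cite{BD} and
\cite[Lemma 2.2]{U1}.

\section{Preliminaries}

\subsection{Notations}
Let $\bX_i=(X_{i1},\dots,X_{ir(i)})$, $1\le i\le n$, be self-adjoint tuples in a
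tracial $W^*$-probability space $(M,\tau)$ such that each $W^*(\bX_i)$ is hyperfinite.
Put $\bX:=\bX_1\sqcup\cdots\sqcup\bX_n$ and $R_0:=1+\max_{i,j}\|X_{ij}\|_\infty$.
For a tuple $A=(A_k)$ of $N\times N$ matrices we write
$\|A\|_\infty:=\max_k\|A_k\|_\infty$ and $\|A\|_2^2:=\sum_k\tr_N(A_k^*A_k)$, where
$\tr_N=N^{-1}\Tr_N$. Dependence on $N$ is usually suppressed.

The group $G:=\U(N)^n$ has Haar probability measure $\gamma$ and acts isometrically on
tuples $A=(A_{ij})$ by $U\cdot A:=(U_iA_{ij}U_i^*)$. For $T$ in
$\fh:=(M_N^{sa})^n$ let
$$
u(T):=\bigl(\exp(\sqrt{-1}\,T_i)\bigr)_{i=1}^n\in G.
$$
Fix self-adjoint tuples $\Xi_i=(\xi_{ij}(N))_{j=1}^{r(i)}$ of $N\times N$ matrices of
norm at most $R_0$ such that $\Xi_i\to\bX_i$ in moments as $N\to\infty$, separately for
each $i$. With $\Xi:=\Xi_1\sqcup\cdots\sqcup\Xi_n$, define the balls and the
\emph{approximate stabilizers}
$$
B_\eps:=\{U\in G:\|U-\1\|_2\le\eps\},\qquad
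S_\eps:=\{U\in G:\|U\cdot\Xi-\Xi\|_2\le\eps\}.
$$
With $L:=2R_0\max_ir(i)^{1/2}$ they satisfy
\begin{equation}\label{F-1.1}
UB_\eps=B_\eps U,\qquad B_\eps\subset S_{L\eps},\qquad
S_\eps^{-1}=S_\eps,\qquad S_\eps S_\eta\subset S_{\eps+\eta}.
\end{equation}

\subsection{Microstate spaces}
Let $\Gamma(m,\delta)$ be the set of self-adjoint tuples $A=(A_{ij})$ whose moments of
degree at most $m$ differ by less than $\delta$ from those of $\bX$. Its subset defined
by $\|A\|_\infty\le R$ is written $\Gamma_R(m,\delta)$ or $\Gamma_R(\bX;m,\delta)$. We
always take $R\ge R_0$. For a quantity $f=f(N,m,\delta)\ge0$ which decreases as
$m\to\infty$ and $\delta\searrow0$, set
$$
\rate f:=\inf_{m,\delta}\,\limsup_{N\to\infty}\frac1{N^2}\log f(N,m,\delta),
\qquad \log0:=-\infty .
$$
Let $\Lambda$ be Lebesgue measure on self-adjoint tuples for the inner product given by
$N\Tr_N$; this absorbs the usual $\log N$ term. Let $P_\eps$ denote the largest size of
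an \emph{$\eps$-separated} subset, meaning one whose mutual $\|\cdot\|_2$-distances
exceed $\eps$. Then $\chi(\bX)=\sup_R\rate\Lambda(\Gamma_R(m,\delta))$ by definition,
and by \cite[Corollary 2.4]{Ju2}
\begin{equation}\label{F-1.2}
\delta_0(\bX)=\limsup_{\eps\searrow0}\frac{p(\eps)}{|\log\eps|},\qquad
p(\eps):=\sup_R\,\rate P_\eps(\Gamma_R(m,\delta)).
\end{equation}

The set of \emph{orbital microstates} is
$$
\Omega(m,\delta):=\{U\in G:U\cdot\Xi\in\Gamma(m,\delta)\}.
$$
Let $\bv(t)=(v_i(t))_{i=1}^n$ be a free family of free unitary Brownian motions
starting at $\1$, free from $\bX$; recall that $\tau(v_i(t))=e^{-t/2}$ \cite{Bi}. Let
$\Omega_t(m,\delta)$ consist of those $U\in G$ for which there is a $V\in G$ such that
the $*$-moments of $(U\cdot\Xi,V)$ of degree at most $m$ differ by less than $\delta$
from those of $(\bv(t)\cdot\bX,\bv(t))$. Both sets are open. In this notation
\cite[Definitions 2.3, 4.5 and 5.1]{HMU} read
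$$
\chi_\orb:=\rate\gamma(\Omega(m,\delta)),\qquad
\delta_{0,\orb}:=\limsup_{t\searrow0}
\frac{\rate\gamma(\Omega_t(m,\delta))}{|\log t^{1/2}|},
$$
where we omit the arguments $(\bX_1,\dots,\bX_n)$. Our norm bound on $\Xi$ is no
restriction. Indeed, truncating an arbitrary approximating sequence to $[-R_0,R_0]$
changes it by $o(1)$ in every $p$-norm with $p<\infty$. By H\"older's inequality this
changes each $*$-moment of $(U\cdot\Xi,V)$ by $o(1)$, uniformly in $U$ and $V$.

\subsection{Standard lemmas}
Given $R,m,\delta$, put $\eta_0:=\delta/(4mR^m)$. If
$\|A\|_\infty,\|A'\|_\infty\le R$, then telescoping gives, for every monomial $w$ of
degree at most $m$,
\begin{equation}\label{F-1.3}
\|A-A'\|_2\le2\eta_0\quad\Longrightarrow\quad
|\tr_Nw(A)-\tr_Nw(A')|\le\delta/2.
\end{equation}
Once $\Xi$ has been chosen, hyperfiniteness enters only through the next lemma. It is
the easy direction of Jung's theorem \cite{Ju4}, and we recall the usual proof.

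\begin{lemma}\label{L-1.1}
For all $R\ge R_0$ and $\eta>0$ there are $m'\in\bN$ and $\delta'>0$ such that, for all
large $N$, every $A\in\prod_{i=1}^n\Gamma_R(\bX_i;m',\delta')$ satisfies
$\|A-W\cdot\Xi\|_2\le\eta$ for some $W\in G$.
\end{lemma}

\begin{proof}
We may assume $n=1$. If the assertion fails, there are $N_k\to\infty$ and tuples in
$\Gamma_R(k,1/k)$ of size $N_k$ at distance more than $\eta$ from the orbit of $\Xi$.
These tuples and the $\Xi(N_k)$ define trace-preserving embeddings $\pi$ and $\pi'$ of
$W^*(\bX)$ into a tracial ultraproduct of the $M_{N_k}(\bC)$, which is a finite factor.
Choose a tuple $\bY$ in a finite-dimensional unital $*$-subalgebra $F\subset W^*(\bX)$
with $\|\bX-\bY\|_2<\eta/2$. Projections of equal trace in a finite factor are
equivalent, so $\pi|_F=w\pi'|_Fw^*$ for some unitary $w$. Hence
$\|\pi(\bX)-w\pi'(\bX)w^*\|_2<\eta$, and lifting $w$ to a sequence of unitaries gives a
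contradiction.
\end{proof}

Give $G$ the bi-invariant Riemannian metric in which $s\mapsto u(sT)$ has speed
$N\|T\|_2$. Let $V(t)$ be the Brownian motion on $G$ starting at $\1$, whose generator
is half the Laplacian, and let $H_tf(U):=\mathbb{E}f(V(t)U)$ be the heat semigroup.
We quote two facts.
\begin{itemize}
\item[(a)] For all $k$, $\tr_N(V_i(t)^k)\to\tau(v_i(t)^k)$ in probability as
$N\to\infty$ (Biane \cite{Bi}; see also \cite{MM}).
\item[(b)] Given $\ell\in\bN$ and $\theta>0$, the following holds for all large $N$,
all $V\in G$ and all $A=(A_{ij})$ with $\|A\|_\infty\le R_0$. For $W$ in a set of
$\gamma$-measure at least $3/4$, the $*$-moments of $(A,WVW^{-1})$ of degree at most
$\ell$ are within $\theta$ of those of freely independent copies of $A,V_1,\dots,V_n$
(Voiculescu \cite[Corollary 2.13]{V-IMRN}).
\end{itemize}

\begin{lemma}\label{L-1.2}
Given $t,m,\delta$, there is a $\delta'>0$ such that, for all large $N$ and all
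$U\in\Omega(m,\delta')$, one has $V(t)U\in\Omega_t(m,\delta)$ with probability at least
$1/2$.
\end{lemma}

\begin{proof}
Put $A:=U\cdot\Xi$. A $*$-moment of $(V(t)\cdot A,V(t))$ of degree at most $m$ is the
trace of a word of length at most $3m$ with at most $m$ letters from $A$. For free
copies, this trace is a fixed polynomial in the moments of $A$ of degree at most $m$
and the $*$-moments of the individual $V_i(t)$. By (a), if $\delta'$ is small, these
polynomials are within $\delta/2$ of their values for $(\bX,\bv(t))$ with probability
tending to $1$, uniformly in $U$. The law of $V(t)$ is invariant under conjugation, so
(b) with $\ell=3m$ and $\theta=\delta/2$ completes the proof.
\end{proof}

\section{The formula for free entropy}

In this section each $\bX_i$ is a single variable $X_i$. As in \cite{HMU}, we use the
classical fact that for one variable the $\limsup$ defining $\chi$ can be replaced by a
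limit \cite[5.6.2]{HP}. Precisely, for all $R\ge R_0$, $m$ and $\delta$,
\begin{equation}\label{F-2.1}
\liminf_{N\to\infty}\frac1{N^2}\log\Lambda(\Gamma_R(X_i;m,\delta))\ge\chi(X_i).
\end{equation}

\begin{thm}\label{T-2.1}
For all self-adjoint $X_1,\dots,X_n\in M$,
$$
\chi(X_1,\dots,X_n)=\chi_\orb(X_1,\dots,X_n)+\sum_{i=1}^n\chi(X_i).
$$
\end{thm}

\begin{proof}
Fix $R,m,\delta$. Take any $m'\ge m$ and $\delta'\le\delta/2$ for which Lemma
\ref{L-1.1} holds with $\eta=\eta_0$, and put $\Pi:=\prod_i\Gamma_R(X_i;m',\delta')$.
For $A\in\Pi$ and $W$ as in that lemma, \eqref{F-1.3} gives
$$
\Omega(m,\delta/2)W^{-1}\subset\{U\in G:U\cdot A\in\Gamma_R(m,\delta)\}
\subset\Omega(m,2\delta)W^{-1}.
$$
Take Haar measures and integrate over $A\in\Pi$. Since $G$ preserves $\Pi$ and
$\Lambda$, Fubini's theorem yields
$$
\gamma(\Omega(m,\delta/2))\,\Lambda(\Pi)\le\Lambda(\Gamma_R(m,\delta)\cap\Pi)
\le\gamma(\Omega(m,2\delta))\,\Lambda(\Pi).
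$$
The set in the middle contains $\Gamma_R(m',\delta')$. So the second inequality gives
``$\le$'' when we pass to the limit in $N$, then in $(m',\delta')$, and then in
$(m,\delta)$. The same set is contained in $\Gamma_R(m,\delta)$, so the first
inequality and \eqref{F-2.1} give ``$\ge$''.
\end{proof}

\begin{remark}\label{R-2.2}
In \cite[Definition 2.1]{HMU}, $\chi_\orb$ is first defined through the set
$\Omega'_R(m,\delta)$ of all $U$ such that $U\cdot D\in\Gamma_R(m,\delta)$ for some
tuple $D$ of diagonal matrices with decreasing entries. This has the same rate. Indeed,
conjugating $\Xi$ only translates $\Omega(m,\delta)$, so we may take $\Xi$ to be such a
tuple. Then $\|D-\Xi\|_2\le\|D-W\cdot\Xi\|_2$ for every $W$ by the Hoffman--Wielandt
inequality. With $m',\delta'$ as above, it follows that
$\Omega(m',\delta')\subset\Omega'_R(m',\delta')\subset\Omega(m,\delta)$ for large $N$.
\end{remark}

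\section{Liberation and neighborhoods of orbital microstates}

We return to hyperfinite tuples. The purpose of this section is to express
$\delta_{0,\orb}$ through
$$
h(\eps):=\rate\gamma(\Omega(m,\delta)B_\eps).
$$
The tool is Wang's Harnack inequality \cite{W}, whose proof on a group takes a few
lines.

\begin{lemma}\label{L-3.1}
For every bounded real Borel function $f$ on $G$ and all $U\in G$, $T\in\fh$, $t>0$,
$$
H_t(f^2)(Uu(T))\ge e^{-N^2\|T\|_2^2/t}\,(H_tf(U))^2.
$$
\end{lemma}

\begin{proof}
Since $V(t)$ has a bounded density, we may assume by approximation that $f$ is smooth.
The derivative $\partial g(U):=\frac{d}{ds}g(Uu(sT))|_{s=0}$ commutes with the heat
semigroup and satisfies $|\partial g|\le N\|T\|_2|\nabla g|$. Put $f_s:=H_{t-s}f$ and
$\varphi(s):=H_s(f_s^2)(Uu(sT/t))$. By completing the square,
$$
\varphi'(s)=H_s\Bigl(|\nabla f_s|^2+\frac2tf_s\,\partial f_s\Bigr)(Uu(sT/t))
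\ge-\frac{N^2\|T\|_2^2}{t^2}\,\varphi(s).
$$
Hence $\varphi(t)\ge e^{-N^2\|T\|_2^2/t}\varphi(0)$, which is the assertion.
\end{proof}

\begin{prop}\label{P-3.2}
For every $\eps>0$,
$$
h(\eps)-4\le\rate\gamma(\Omega_{\eps^2}(m,\delta))\le h(\sqrt{3n}\,\eps).
$$
Consequently, $\delta_{0,\orb}=\limsup_{\eps\searrow0}h(\eps)/|\log\eps|$.
\end{prop}

\begin{proof}
Put $t:=\eps^2$ and let $f$ be the indicator function of $\Omega_t(m,\delta)$. By Lemma
\ref{L-1.2}, $H_tf\ge1/2$ on $\Omega(m,\delta')$ for large $N$. Every element of
$B_\eps$ is of the form $u(T)$ with $\|T\|_2\le\pi\eps/2\le2\eps$. So Lemma \ref{L-3.1}
gives $H_tf\ge\frac14e^{-4N^2}$ on $\Omega(m,\delta')B_\eps$, and
$$
\gamma(\Omega_t(m,\delta))=\int_GH_tf\,d\gamma
\ge\tfrac14e^{-4N^2}\gamma(\Omega(m,\delta')B_\eps).
$$
This proves the first inequality.

For the second we argue as in the proof of \cite[Proposition 5.6]{HMU}. Let
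$\delta\le t$ and $U\in\Omega_t(3m,\delta)$, and take $V$ from the definition of this
set. Then $V^{-1}U\in\Omega(m,\delta)$, and
$$
\|V-\1\|_2^2=\sum_{i=1}^n(2-2\,\mathrm{Re}\,\tr_NV_i)
\le n(2-2e^{-t/2}+2\delta)\le3nt.
$$
Hence $\Omega_t(3m,\delta)\subset\Omega(m,\delta)B_{\sqrt{3n}\,\eps}$ by \eqref{F-1.1}.
\end{proof}

\section{The formula for free entropy dimension}

\subsection{Linearization}
Define a positive operator $Q=Q_1\oplus\dots\oplus Q_n$ on the Euclidean space
$(\fh,\|\cdot\|_2)$ by $Q_iT_i:=\sum_j[\xi_{ij},[\xi_{ij},T_i]]$, so that
$$
\|Q^{1/2}T\|_2^2=\sum_{i,j}\|[T_i,\xi_{ij}]\|_2^2.
$$
The complexification of $Q_i$ is $\sum_j(\xi_{ij}\otimes1-1\otimes\xi_{ij}^{\top})^2$
on $\bC^N\otimes\bC^N$. Its norm is at most $L^2$, and the normalized trace of each of
its powers is a fixed polynomial in the moments of $\Xi_i$. Therefore the eigenvalue
distribution of $Q_i$ converges weakly to a probability measure $\mu_i$ which depends
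only on $\bX_i$. Set
$$
\alpha_i:=\mu_i((0,\infty)),\qquad\alpha:=\alpha_1+\dots+\alpha_n.
$$
For $a>0$ let $E_a$ be the spectral projection of $Q$ for $(a^2,\infty)$, and let
$d(a)$ be its rank. Weak convergence, applied to the open set $(a^2,\infty)$ and to its
closure, gives
\begin{equation}\label{F-4.1}
\alpha(a):=\sum_{i=1}^n\mu_i((a^2,\infty))\le\liminf_{N\to\infty}\frac{d(a)}{N^2}
\le\limsup_{N\to\infty}\frac{d(a)}{N^2}\le\alpha.
\end{equation}
Note that $\alpha(a)\to\alpha$ as $a\searrow0$.

Let $K:=\{T\in\fh:\|T\|_\infty\le1\}$. We have
\begin{gather}
\tfrac12\|T-T'\|_2\le\|u(T)-u(T')\|_2\le\|T-T'\|_2,\label{F-4.2}\\
\tfrac12\|Q^{1/2}T\|_2\le\|u(T)\cdot\Xi-\Xi\|_2\le\|Q^{1/2}T\|_2,\label{F-4.3}
\end{gather}
where the upper bounds hold on all of $\fh$ and the lower bounds hold on $K$. To see
this, let $Y=\sum_xxp_x$ and $Y'=\sum_yyq_y$ be spectral decompositions of self-adjoint
matrices. For any matrix $Z$ and any function $f$,
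$$
\|f(Y)Z-Zf(Y')\|_2^2=\sum_{x,y}|f(x)-f(y)|^2\,\|p_xZq_y\|_2^2 .
$$
For $f(x)=\exp(\sqrt{-1}\,x)$ the number $|f(x)-f(y)|$ is at most $|x-y|$, and it is at
least $|x-y|/2$ when $x,y\in[-1,1]$. Now take $(Y,Y',Z)=(T_i,T_i',1)$ for
\eqref{F-4.2} and $(T_i,T_i,\xi_{ij})$ for \eqref{F-4.3}.

\subsection{Volume of approximate stabilizers}
We write $x\lesssim y$ if $x\le C^{N^2}y$ for all $N\ge N_0$, where $C$ and $N_0$
depend only on $n$. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

\begin{lemma}\label{L-4.1}
One has $\gamma(u(K/4))\asymp1$. Moreover, if $E$ is an orthogonal projection of rank
$d$ on $\fh$ and $0<\eps\le1$, then the set $K(E,\eps):=\{T\in K:\|ET\|_2\le\eps\}$
satisfies
$$
\gamma\bigl(u(K(E,\eps))\bigr)\asymp\eps^d.
$$
\end{lemma}

\begin{proof}
Normalize Lebesgue measure $\lambda$ on $\fh$ so that
$d\nu:=e^{-8N^2\|T\|_2^2}\,d\lambda$ is a probability measure. Under $\nu$ the $T_i$
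are GUE matrices whose norms tend to $1/2$ in probability (see \cite{AGZ}). Thus
$\lambda(K)\ge\nu(K)\ge3/4$ for large $N$. The ball $K':=\{T:\|T\|_2^2\le n+1\}$
contains $K$, and $\lambda(K')\le e^{8(n+1)N^2}$. Hence
$\lambda(K)\asymp\lambda(K')\asymp1$.

Let $\sigma$ be the $nN^2$-dimensional Hausdorff measure on $(G,\|\cdot\|_2)$, with the
normalization that gives $\lambda$ on $\fh$. By \eqref{F-4.2},
$\sigma(u(F))\asymp\lambda(F)$ for compact $F\subset K$. Since $G=u(\pi K)$, also
$\sigma(u(K))\le\sigma(G)\le\pi^{nN^2}\lambda(K)$, so $\sigma(G)\asymp1$. By invariance
$\gamma=\sigma/\sigma(G)$, and therefore
$$
\gamma(u(F))\asymp\lambda(F)\qquad\text{for compact }F\subset K.
$$
This gives the first assertion and reduces the second to
$\lambda(K(E,\eps))\asymp\eps^d$.

The map $J_s:=sE+(1-E)$ has determinant $s^d$. As $K(E,\eps)\subset J_\eps K'$, we get
$\lambda(K(E,\eps))\lesssim\eps^d$. The reflection $J_{-1}$ preserves $\nu$, so
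$K'':=K\cap J_{-1}K$ has $\lambda(K'')\ge\nu(K'')\ge1/2$. For $0\le s\le1$ the map
$J_s$ is a convex combination of $1$ and $J_{-1}$, so it sends $K''$ into $K$. Since
$\|T\|_2\le\sqrt n$ on $K$, it follows that $J_{\eps/\sqrt n}K''\subset K(E,\eps)$.
Hence $\lambda(K(E,\eps))\gtrsim\eps^d$.
\end{proof}

The point of the second estimate below is that its right-hand side is independent of
$\eta$.

\begin{prop}\label{P-4.2}
As $\eps\searrow0$,
\begin{equation}\label{F-4.4}
\limsup_{N\to\infty}\frac1{N^2}\log\gamma(S_\eps)\le\alpha\log\eps+o(|\log\eps|).
\end{equation}
There is a constant $C$ depending only on $n$ such that, for all $0<\eps\le1$ and
$\eta>0$,
\begin{equation}\label{F-4.5}
\liminf_{N\to\infty}\frac1{N^2}\log\gamma(S_\eta B_\eps)\ge\alpha\log\eps-C.
\end{equation}
\end{prop}

\begin{proof}
We first move a sizable part of $S_\eps$ into $u(K)$. Put $O:=u(K/4)$. Elements of
$O^{-1}O$ are within $1/2$ of $\1$ in operator norm, so $O^{-1}O\subset u(K)$. By
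averaging over $U\in G$, we find a $U$ with
$\gamma(S_\eps\cap UO)\ge\gamma(S_\eps)\gamma(O)>0$. For any $W\in S_\eps\cap UO$ we
have $W^{-1}(S_\eps\cap UO)\subset S_{2\eps}\cap u(K)$. So Lemma \ref{L-4.1} gives
$$
\gamma(S_\eps)\lesssim\gamma(S_{2\eps}\cap u(K)).
$$
If $T\in K$ and $u(T)\in S_{2\eps}$, then $a\|E_aT\|_2\le\|Q^{1/2}T\|_2\le4\eps$ by
\eqref{F-4.3}. By Lemma \ref{L-4.1} again, $\gamma(S_\eps)\lesssim(4\eps/a)^{d(a)}$
whenever $4\eps\le a$. In view of \eqref{F-4.1}, the left-hand side of \eqref{F-4.4} is
at most $\alpha(a)\log(4\eps/a)$ plus a constant depending only on $n$. The choice
$a=1/|\log\eps|$ proves \eqref{F-4.4}.

Next take $a:=\eta/\sqrt n$. For $T\in K(E_a,\eps)$ put $T':=T-E_aT$. Then
$\|Q^{1/2}T'\|_2\le a\|T\|_2\le\eta$ and $\|T-T'\|_2\le\eps$. The upper bounds in
\eqref{F-4.3} and \eqref{F-4.2} show that $u(T')\in S_\eta$ and $u(T)\in u(T')B_\eps$.
Thus $u(K(E_a,\eps))\subset S_\eta B_\eps$, and
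$\gamma(S_\eta B_\eps)\gtrsim\eps^{d(a)}$ by Lemma \ref{L-4.1}. Now \eqref{F-4.5}
follows from \eqref{F-4.1}.
\end{proof}

\subsection{The orbit--stabilizer count}
We can now prove \eqref{F-0.2}. The value $-\infty$ is allowed on both sides.

\begin{thm}\label{T-4.3}
For all self-adjoint tuples $\bX_1,\dots,\bX_n$ in $M$ with each $W^*(\bX_i)$
hyperfinite,
$$
\delta_0(\bX_1\sqcup\cdots\sqcup\bX_n)
=\delta_{0,\orb}(\bX_1,\dots,\bX_n)+\sum_{i=1}^n\delta_0(\bX_i).
$$
\end{thm}

\begin{proof}
It is enough to show that
\begin{equation}\label{F-4.6}
\delta_0(\bX)=\delta_{0,\orb}+\alpha.
\end{equation}
Indeed, for the single tuple $\bX_i$ the set $\Omega(m,\delta)$ is the whole group for
large $N$, so $\delta_{0,\orb}(\bX_i)=0$ by Proposition \ref{P-3.2}. The case $n=1$ of
\eqref{F-4.6} then gives $\delta_0(\bX_i)=\alpha_i$.

We begin with ``$\ge$'' in \eqref{F-4.6}. Choose a maximal family
$U_1,\dots,U_k\in\Omega(m,\delta)$ for which the points $U_s\cdot\Xi$ are
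$\eps$-separated. These points lie in $\Gamma_{R_0}(m,\delta)$, and by maximality the
sets $U_sS_\eps$ cover $\Omega(m,\delta)$. By \eqref{F-1.1},
$$
\gamma(\Omega(m,\delta)B_\eps)\le P_\eps(\Gamma_{R_0}(m,\delta))\,\gamma(S_{(L+1)\eps}).
$$
Together with \eqref{F-4.4} this gives
\begin{equation}\label{F-4.7}
h(\eps)\le p(\eps)+\alpha\log\eps+o(|\log\eps|).
\end{equation}

For ``$\le$'', fix $R,m,\delta$ and $0<\eps\le1$. Put $\eta:=\min\{\eps,\eta_0\}$ and
take $m'\ge m$ and $\delta'\le\delta/2$ as in Lemma \ref{L-1.1}. For large $N$, let
$A_1,\dots,A_k$ be $(2L+4)\eps$-separated points of $\Gamma_R(m',\delta')$, and choose
$W_s\in G$ with $\|W_s\cdot\Xi-A_s\|_2\le\eta$. If $U\in W_sS_\eta$, then
$\|U\cdot\Xi-A_s\|_2\le2\eta$, so $U\in\Omega(m,\delta)$ by \eqref{F-1.3}. If
$U\in W_sS_\eta B_\eps$, then $\|U\cdot\Xi-A_s\|_2\le(L+2)\eps$ by \eqref{F-1.1}. The
sets $W_sS_\eta B_\eps$ are therefore disjoint subsets of $\Omega(m,\delta)B_\eps$, and
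$$
P_{(2L+4)\eps}(\Gamma_R(m',\delta'))\,\gamma(S_\eta B_\eps)
\le\gamma(\Omega(m,\delta)B_\eps).
$$
Since the bound \eqref{F-4.5} does not depend on $R,m,\delta$, we obtain
\begin{equation}\label{F-4.8}
p((2L+4)\eps)+\alpha\log\eps-C\le h(\eps).
\end{equation}

Divide \eqref{F-4.7} and \eqref{F-4.8} by $|\log\eps|$ and take the $\limsup$ as
$\eps\searrow0$. By \eqref{F-1.2} and Proposition \ref{P-3.2}, the result is
\eqref{F-4.6}.
\end{proof}

\begin{remark}\label{R-4.4}
The proof shows that $\delta_0(\bX_i)=1-\mu_i(\{0\})$, where $\mu_i$ is the
distribution of $\sum_j(X_{ij}\otimes1-1\otimes X_{ij}^{\mathrm{op}})^2$. This is
another expression for the value computed in \cite{Ju1}. For one variable with
distribution $\rho$, the measure $\mu_i$ is the law of $(x-y)^2$ under
$\rho\otimes\rho$, and we recover Voiculescu's value $1-\sum_x\rho(\{x\})^2$
\cite{V2,V3}.
\end{remark}

\end{document}
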